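\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tM}{\mathtt{M}}
\newcommand{\tAd}{\mathtt{Ad}}
\newcommand{\flow}{\mathsf{U}\Gamma}

\title[Fuchsian affine actions]{A short proof that Fuchsian affine actions of closed surface groups are not proper}
\author{Claude}
\date{Autonomous unpublished manuscript}

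\begin{document}

\begin{abstract}
Ghosh proved that an infinitesimal deformation of a Fuchsian representation of a closed surface group into $\SL_n(\R)$ does not act properly on $\fsl_n(\R)$ when its direction is a sum of odd differentials and one even differential. We give a short, self-contained proof which works for every direction. In fact, it shows that a cocompact lattice of $\PSL_2(\R)$ has no proper affine action whose linear part extends to $\PSL_2(\R)$. The main step is to choose long geodesic segments whose Margulis invariants have almost minimal norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

This article concerns affine actions of closed surface groups with Fuchsian linear part. Its purpose is to give an elementary proof of a non-properness theorem of Ghosh \cite{Ghosh}, and to remove from that theorem the hypothesis on the translation part.

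In answer to a question of Milnor \cite{Milnor}, Margulis \cite{Margulis} found non-abelian free groups acting properly on $\R^3$ by affine maps. His tool was a signed translation length, now called the \textit{Margulis invariant}. The fundamental group $\Gamma$ of a closed orientable surface of genus at least two behaves differently. Mess \cite{Mess} proved that it has no proper affine action on $\R^3$, and Goldman--Margulis \cite{GM} recovered this from Margulis invariants. A representation $\rho:\Gamma\to\SL_n(\R)$ is called \textit{Fuchsian} if $\rho=\iota\circ\tau$, where $\tau:\Gamma\to\SL_2(\R)$ is discrete and faithful and $\iota:\SL_2(\R)\to\SL_n(\R)$ is irreducible. Labourie \cite{Lab01} excluded proper affine actions on $\R^n$ with Fuchsian linear part. Danciger--Zhang \cite{DZ} and Labourie \cite{Lab22} did the same for Hitchin linear parts.

Ghosh considered instead the adjoint action. A cocycle $u:\Gamma\to\fsl_n(\R)$ at a Fuchsian representation $\rho$ defines an affine action $(\rho,u)$ on $\fsl_n(\R)$, and its class $[u]$ is a tangent vector to the Hitchin component. The tangent space splits as $\sT_2\oplus\dots\oplus\sT_n$, where $\sT_k$ corresponds to the holomorphic $k$-differentials on $\tau(\Gamma)\backslash\mathbb{H}^2$. Let $\sT_{odd}$ be the sum of the $\sT_k$ with $k$ odd.

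\begin{theorem}[Theorem 5.3.10 of Ghosh \cite{Ghosh}]\label{thm.ghosh}
If $\rho$ is Fuchsian and $[u]\in\sT_{odd}\oplus\sT_{2m}$ with $1\leq m\leq\lfloor\frac n2\rfloor$, then the action of $(\rho,u)(\Gamma)$ on $\fsl_n(\R)$ is not proper.
\end{theorem}

The difficulty is that $\fsl_n(\R)$ is reducible under $\SL_2(\R)$ when $n\geq3$. Labourie's theorem provides, for each irreducible summand, a sequence in $\Gamma$ which violates properness, but one needs a single sequence which serves all the summands. Ghosh builds it out of commutators, along which the odd contributions cancel, and this leaves room for one even differential. His proof relies on a properness criterion for affine deformations of Anosov representations, the variation formula of Labourie--Wentworth \cite{LW} and an additivity estimate of Smilga \cite{Smilga}. It also needs either the entropy rigidity of Potrie--Sambarino \cite{PotSam} together with Liv\v sic's theorem, or else Labourie's theorem. Using none of these results, we prove the following:

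\begin{theorem}[see Theorems \ref{thm.general} and \ref{thm.main}]\label{thm.intro}
Let $\sV$ be any finite dimensional real representation of $\PSL_2(\R)$. Then no affine action of a cocompact lattice of $\PSL_2(\R)$ with linear part given by $\sV$ is proper. In particular, the conclusion of Theorem \ref{thm.ghosh} holds for every cocycle $u$.
\end{theorem}

This answers Question 1 of \cite{Ghosh} at Fuchsian representations. We make no claim about other Hitchin representations. Note that Theorem \ref{thm.intro} is not stable under perturbation of the linear part: by Bridgeman--Canary--Sambarino \cite{BCS}, every non-Fuchsian quasifuchsian representation near the Fuchsian locus gives rise to a proper affine action on $\fsl_2(\mathbb{C})$.

The proof runs as follows. Every geodesic segment has a vector valued Margulis invariant $\tM$, and it suffices to find arbitrarily long segments on which $\tM$ stays bounded. Among the segments of length at least $k$, take one which almost minimizes $\|\tM\|$. Suppose that the resulting vectors go to infinity in a direction $\xi$. Appending another segment cannot shorten them by much, so $\langle\xi,\tM\rangle$ is bounded below on all segments. Since $\tM$ has mean zero, $\langle\xi,\tM\rangle$ is then bounded above as well, which contradicts the choice of $\xi$.

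The closest earlier argument is that of Labourie \cite{Lab01}. We take from it the idea of writing Margulis invariants as orbit integrals of a function with zero Liouville mean. He obtains the vanishing of the mean from holomorphic differentials, whereas we use the standard averaging of a cocycle from a lattice to the ambient group. The other auxiliary statements also have precedents, and we prove each of them in full. Proposition \ref{prop.criterion} is a version of the easy direction of the criteria of Goldman--Labourie--Margulis \cite{GLM} and Ghosh \cite{Ghosh}, and its proof adapts the construction of neutralized sections in \cite{GLM}. Lemma \ref{lem.glue} is an elementary case of Bowen's specification \cite{Bowen}, and it takes the place of the additivity estimates of Margulis and Smilga. Lemma \ref{lem.onesided} is the sub-action argument of ergodic optimization (see Morris \cite{Morris}).

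We also note that Kassel--Smilga \cite{KaSm} have announced properness criteria in terms of the convex set of normalized Margulis invariants. Sambarino \cite{Samba} obtains non-proper actions with Zariski dense linear part by studying the interior of that set. In rotation theory, orbits with bounded deviation from an interior rotation vector go back to Misiurewicz--Ziemian \cite{MZ}. Our contribution is the minimization argument sketched above. It treats all the summands at once and requires no information about the convex set or its dimension.

\subsection{Plan of the paper}

Section \ref{sec.prelim} lists the textbook facts that we use and shows how to join two points of the unit tangent bundle along horocycles and geodesics. In Section \ref{sec.inv} we define the Margulis invariant of a segment and show that it has mean zero and is almost additive. In subsection \ref{sec.criterion} we relate it to properness, and in subsection \ref{sec.surface} we prove the theorems.

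\section{Preliminaries}\label{sec.prelim}

\subsection{Representations of \texorpdfstring{$\PSL_2(\R)$}{PSL(2,R)}}

Let $\sG:=\PSL_2(\R)$ and consider its one parameter subgroups
\[
a_t:=\begin{bmatrix}e^{t/2}&0\\0&e^{-t/2}\end{bmatrix},\qquad
n^+_r:=\begin{bmatrix}1&r\\0&1\end{bmatrix},\qquad
n^-_r:=\begin{bmatrix}1&0\\r&1\end{bmatrix}.
\]
They satisfy
\begin{equation}\label{eq.commute}
n^+_ra_t=a_tn^+_{re^{-t}}\quad\text{and}\quad n^-_ra_{-t}=a_{-t}n^-_{re^{-t}}.
\end{equation}

All representations of $\sG$ are real, continuous and finite dimensional. Such a representation is smooth, every invariant subspace has an invariant complement, and in a suitable basis the $a_t$ are diagonal with entries of the form $e^{jt}$, $j\in\Z$ (see Chapter I of Knapp \cite{Knapp}).

We fix a representation $\sV$ and an inner product for which such a basis is orthonormal. Grouping the basis vectors by the sign of $j$ gives
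\[\sV=\sV^+\oplus\sV^0\oplus\sV^-,\]
with orthogonal projections $\pi_+,\pi_0,\pi_-$. We have $\pi_0a_t=a_t\pi_0=\pi_0$ and, for $t\geq0$ and $v\in\sV$,
\begin{equation}\label{eq.contract}
\|a_t\pi_-v\|\leq e^{-t}\|v\|\quad\text{and}\quad\|a_{-t}\pi_+v\|\leq e^{-t}\|v\|.
\end{equation}

\subsection{The flow space}

Let $\Gamma\subset\sG$ be a discrete cocompact subgroup, and fix a compact set $D\subset\sG$ with $\Gamma D=\sG$. The group $\sG$ acts on the right on the compact manifold $\flow:=\Gamma\backslash\sG$, and $x\mapsto xa_t$ is the geodesic flow. We use two standard facts. First, Haar measure induces a $\sG$-invariant probability measure $\mu$ on $\flow$ which is positive on non-empty open sets. Second, $\Gamma$ preserves no line of $\R^2$, since a cocompact Fuchsian group is non-elementary (see Katok \cite{Katok}).

\begin{lemma}\label{lem.join}
There exists $R>0$ such that for any $x,y\in\flow$ we can write $y=xn^-_qa_\theta n^+_r$ with $q,\theta,r\in(-R,R)$.
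\end{lemma}

\begin{proof}
The map
\[(q,\theta,r)\mapsto n^-_qa_\theta n^+_r=\begin{bmatrix}e^{\theta/2}&re^{\theta/2}\\qe^{\theta/2}&qre^{\theta/2}+e^{-\theta/2}\end{bmatrix}\]
is a homeomorphism from $\R^3$ onto the open set of elements of $\sG$ with non-zero upper left entry. Let $B_R$ be the image of $(-R,R)^3$. The sets
\[O_R:=\{(\Gamma g,\Gamma h)\mid g^{-1}h\in B_R\}\subset\flow\times\flow\]
are open and increase with $R$. Let $g,h\in\sG$ and let $e_1,e_2$ be the standard basis of $\R^2$. As $\Gamma$ does not preserve the line $h\R e_1$, some $\gamma\in\Gamma$ satisfies $\gamma h\R e_1\neq g\R e_2$. This says that $g^{-1}\gamma h$ has non-zero upper left entry. Hence the sets $O_R$ cover $\flow\times\flow$, and by compactness one of them is the whole space.
\end{proof}

\section{Affine invariants}\label{sec.inv}

\subsection{Margulis invariants of segments}

Let $u:\Gamma\to\sV$ be a cocycle, so that $u(\gamma\eta)=u(\gamma)+\gamma u(\eta)$. We write $\gamma v$ for the linear action and $\gamma\cdot v:=\gamma v+u(\gamma)$ for the affine action.

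Take a smooth, compactly supported, non-negative function on $\sG$ which is positive on $D$, and divide it by the sum of its left $\Gamma$-translates. The resulting function $\chi$ satisfies $\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}g)=1$. By the cocycle identity, the smooth map
\[\sigma:\sG\to\sV,\qquad\sigma(g):=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}g)\,u(\gamma)\]
satisfies $\sigma(\gamma g)=\gamma\cdot\sigma(g)$ for all $\gamma\in\Gamma$. Therefore, for $x=\Gamma g\in\flow$ and $h\in\sG$, the vectors
\[b(x,h):=g^{-1}\big(\sigma(gh)-\sigma(g)\big)\quad\text{and}\quad F(x):=\left.\frac{d}{dt}\right|_{t=0}b(x,a_t)\]
do not depend on the choice of $g$, and they define smooth maps. Directly from the definition,
\begin{equation}\label{eq.cocycle}
b(x,hh')=b(x,h)+h\,b(xh,h').
\end{equation}
In particular $\frac{d}{ds}b(x,a_s)=a_sF(xa_s)$, and so
\begin{equation}\label{eq.integral}
b(x,a_t)=\int_0^ta_sF(xa_s)\,ds.
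\end{equation}

\begin{definition}
Let $f:=\pi_0F$. For $x\in\flow$ and $t\geq0$, the Margulis invariant of the segment of length $t$ starting at $x$ is
\[\tM(x,t):=\pi_0b(x,a_t)=\int_0^tf(xa_s)\,ds\in\sV^0.\]
\end{definition}

\begin{remark}
If the segment is closed, say $ga_t=\gamma g$ with $t>0$, then $\tM(\Gamma g,t)=\pi_0(g^{-1}u(\gamma))$ is the usual Margulis invariant of $\gamma$. This explains the name and is not used below.
\end{remark}

\begin{lemma}\label{lem.mean}
For every $t\geq0$ we have $\int\tM(x,t)\,d\mu(x)=0$.
\end{lemma}

\begin{proof}
Let $\bar b(h):=\int b(x,h)\,d\mu(x)$. Since $\mu$ is invariant, integrating \eqref{eq.cocycle} gives $\bar b(hh')=\bar b(h)+h\bar b(h')$. Thus $h(v,c):=(hv+c\,\bar b(h),c)$ defines a representation of $\sG$ on $\sV\oplus\R$. The subspace $\sV$ has an invariant complement, spanned by a vector $(v_0,1)$. As $\sG$ does not change the last coordinate, this vector is fixed. Hence $\bar b(h)=v_0-hv_0$, and $\pi_0\bar b(a_t)=0$.
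\end{proof}

\begin{lemma}\label{lem.onesided}
Suppose $\xi\in\sV^0$ and $K\geq0$ satisfy $\langle\xi,\tM(x,t)\rangle\geq-K$ for all $x\in\flow$ and $t\geq0$. Then also $\langle\xi,\tM(x,t)\rangle\leq K$ for all $x\in\flow$ and $t\geq0$.
\end{lemma}

\begin{proof}
The function $\psi(x):=\inf_{s\geq0}\langle\xi,\tM(x,s)\rangle$ takes values in $[-K,0]$. It is upper semicontinuous, hence measurable. Fix $t\geq0$. The identity $\tM(x,t+s)=\tM(x,t)+\tM(xa_t,s)$ gives
\[\psi(x)\leq\langle\xi,\tM(x,t)\rangle+\psi(xa_t).\]
By Lemma \ref{lem.mean} and the invariance of $\mu$, the two sides have the same integral. So for almost every $x$ they are equal, and
\[\langle\xi,\tM(x,t)\rangle=\psi(x)-\psi(xa_t)\leq K.\]
A set of full measure is dense and $\tM(\cdot,t)$ is continuous, so the bound holds for every $x$.
\end{proof}

\subsection{Almost additivity}

Any segment can be appended to any other at a bounded cost.

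\begin{lemma}\label{lem.glue}
There exists $C>0$ with the following property. For all $x,y\in\flow$ and $s,t\geq0$, there are $z\in\flow$ and $T\geq s$ such that
\[\|\tM(z,T)-\tM(x,s)-\tM(y,t)\|\leq C.\]
\end{lemma}

\begin{proof}
Since $f$ is smooth and $\flow$ is compact, there is $L>0$ such that
\[\|f(p)\|\leq L\quad\text{and}\quad\|f(pn_r^\pm)-f(p)\|\leq L|r|\]
for all $p\in\flow$ and $r\in\R$. Let $R$ be as in Lemma \ref{lem.join} and put $C:=3LR$.

If $t\leq R$, then $(z,T)=(x,s)$ works. Otherwise, we use Lemma \ref{lem.join} to write $y=(xa_s)n^-_qa_\theta n^+_r$ with $|q|,|\theta|,|r|<R$, and we set
\[z:=xa_sn^-_qa_{-s},\qquad T:=s+\theta+t\geq s.\]
By \eqref{eq.commute}, for all $\lambda\in\R$ we have
\[za_\lambda=xa_\lambda n^-_{qe^{\lambda-s}}\quad\text{and}\quad za_{s+\theta+\lambda}=ya_\lambda n^+_{-re^{-\lambda}}.\]
These identities give, respectively,
\begin{align*}
\left\|\int_0^sf(za_\lambda)\,d\lambda-\tM(x,s)\right\|&\leq LR\int_0^se^{\lambda-s}\,d\lambda\leq LR,\\
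\left\|\int_{s+\theta}^Tf(za_\lambda)\,d\lambda-\tM(y,t)\right\|&\leq LR\int_0^te^{-\lambda}\,d\lambda\leq LR.
\end{align*}
The remaining part of $\tM(z,T)$ is the oriented integral $\int_s^{s+\theta}f(za_\lambda)\,d\lambda$, whose norm is at most $LR$ whatever the sign of $\theta$. Adding the three bounds proves the lemma.
\end{proof}

\section{Proper affine actions}

\subsection{A criterion for non-properness}\label{sec.criterion}

Recall that the affine action of $\Gamma$ is \textit{proper} if, for every compact set $B\subset\sV$, only finitely many $\gamma\in\Gamma$ satisfy $(\gamma\cdot B)\cap B\neq\emptyset$.

\begin{proposition}\label{prop.criterion}
Suppose $x_k\in\flow$ and $t_k\to\infty$ are such that the sequence $v_k:=\tM(x_k,t_k)$ is bounded. Then the affine action of $\Gamma$ on $\sV$ is not proper.
\end{proposition}

\begin{proof}
Splitting \eqref{eq.integral} into its three components gives
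\begin{equation}\label{eq.split}
b(x_k,a_{t_k})=P_k+v_k+a_{t_k}Q_k,
\end{equation}
where
\[P_k:=\int_0^{t_k}a_s\pi_-F(x_ka_s)\,ds,\qquad Q_k:=\int_0^{t_k}a_{s-t_k}\pi_+F(x_ka_s)\,ds.\]
By \eqref{eq.contract}, both $\|P_k\|$ and $\|Q_k\|$ are at most $\max\|F\|$. Write $x_k=\Gamma g_k$ and $g_ka_{t_k}=\gamma_kh_k$ with $g_k,h_k\in D$ and $\gamma_k\in\Gamma$. Applying $g_k$ to \eqref{eq.split} yields
\[\gamma_k\cdot\sigma(h_k)-\sigma(g_k)=g_k(P_k+v_k)+\gamma_kh_kQ_k,\]
that is,
\[\gamma_k\cdot\big(\sigma(h_k)-h_kQ_k\big)=\sigma(g_k)+g_k(P_k+v_k).\]
As $D$ is compact, the points $\sigma(h_k)-h_kQ_k$ and $\sigma(g_k)+g_k(P_k+v_k)$ all lie in one compact set $B$. So $(\gamma_k\cdot B)\cap B\neq\emptyset$ for all $k$. Finally, $a_{t_k}\in D^{-1}\gamma_kD$ leaves every compact subset of $\sG$, so the $\gamma_k$ take infinitely many values.
\end{proof}

\subsection{Deformation of surface groups}\label{sec.surface}

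\begin{theorem}\label{thm.general}
Suppose $\Gamma\subset\PSL_2(\R)$ is discrete and cocompact, $\sV$ is a finite dimensional real representation of $\PSL_2(\R)$ and $u:\Gamma\to\sV$ is a cocycle. Then the action $\gamma\cdot v=\gamma v+u(\gamma)$ on $\sV$ is not proper.
\end{theorem}

\begin{proof}
For $k\in\N$ let
\[m_k:=\inf\{\|\tM(x,t)\|\mid x\in\flow,\ t\geq k\},\]
and choose $x_k\in\flow$ and $t_k\geq k$ such that $v_k:=\tM(x_k,t_k)$ satisfies $\|v_k\|\leq m_k+1$. By Proposition \ref{prop.criterion} it is enough to show that $\{v_k\}_{k\in\N}$ is bounded. Suppose it is not. Then, along a subsequence, $\|v_k\|\to\infty$ and $v_k/\|v_k\|$ converges to a unit vector $\xi\in\sV^0$.

Let $w=\tM(y,t)$ for arbitrary $y\in\flow$ and $t\geq0$. By Lemma \ref{lem.glue}, the vector $v_k+w$ lies within distance $C$ of some $\tM(z,T)$ with $T\geq t_k\geq k$. Hence $\|v_k+w\|\geq m_k-C\geq\|v_k\|-C-1$. Along our subsequence we obtain
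\[-C-1\leq\|v_k+w\|-\|v_k\|=\frac{2\langle v_k,w\rangle+\|w\|^2}{\|v_k+w\|+\|v_k\|}\longrightarrow\langle\xi,w\rangle.\]
Thus $\langle\xi,\tM(y,t)\rangle\geq-C-1$ for all $y\in\flow$ and $t\geq0$. Lemma \ref{lem.onesided} now gives $\langle\xi,v_k\rangle\leq C+1$ for all $k$. But along the subsequence $\langle\xi,v_k\rangle/\|v_k\|\to1$ and $\|v_k\|\to\infty$, a contradiction.
\end{proof}

\begin{theorem}\label{thm.main}
Suppose $\Gamma$ is the fundamental group of a closed orientable surface of genus at least two and $(\rho,u):\Gamma\to\SL_n(\R)\ltimes\fsl_n(\R)$ is any homomorphism with $\rho$ Fuchsian, where $n\geq2$. Then the action of $(\rho,u)(\Gamma)$ on $\fsl_n(\R)$ is not proper. In particular, Theorem \ref{thm.ghosh} holds.
\end{theorem}

\begin{proof}
Write $\rho=\iota\circ\tau$. As $\Gamma$ is torsion free, $-I\notin\tau(\Gamma)$. So $\rho$ is injective and $\tau$ identifies $\Gamma$ with a discrete subgroup of $\sG$. This subgroup is cocompact, since a non-compact surface has free fundamental group. As $\iota(-I)=\pm I$, the representation $\tAd\circ\iota$ on $\fsl_n(\R)$ factors through $\sG$. The result follows from Theorem \ref{thm.general} with $\sV=\fsl_n(\R)$.
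\end{proof}

\begin{thebibliography}{GLM09}

\bibitem[BCS26]{BCS}
M.~Bridgeman, R.~Canary, and A.~Sambarino.
\newblock Bending, entropy and proper affine actions of surface groups.
\newblock arXiv:2602.20146, 2026.

\bibitem[Bow72]{Bowen}
R.~Bowen.
\newblock Periodic orbits for hyperbolic flows.
\newblock {\em Amer. J. Math.}, 94:1--30, 1972.

\bibitem[DZ19]{DZ}
J.~Danciger and T.~Zhang.
\newblock Affine actions with {H}itchin linear part.
\newblock {\em Geom. Funct. Anal.}, 29(5):1369--1439, 2019.

\bibitem[Gho23]{Ghosh}
S.~Ghosh.
\newblock Deformation of {F}uchsian representations and proper affine actions.
\newblock arXiv:2312.16655, 2023.

\bibitem[GLM09]{GLM}
W.~M. Goldman, F.~Labourie, and G.~Margulis.
\newblock Proper affine actions and geodesic flows of hyperbolic surfaces.
\newblock {\em Ann. of Math. (2)}, 170(3):1051--1083, 2009.

\bibitem[GM00]{GM}
W.~M. Goldman and G.~A. Margulis.
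\newblock Flat {L}orentz 3-manifolds and cocompact {F}uchsian groups.
\newblock In {\em Crystallographic groups and their generalizations (Kortrijk, 1999)}, Contemp. Math., pages 135--145. Amer. Math. Soc., 2000.

\bibitem[Kat92]{Katok}
S.~Katok.
\newblock {\em Fuchsian groups}.
\newblock University of Chicago Press, 1992.

\bibitem[Kna02]{Knapp}
A.~W. Knapp.
\newblock {\em Lie groups beyond an introduction}.
\newblock Birkh\"auser, second edition, 2002.

\bibitem[KS]{KaSm}
F.~Kassel and I.~Smilga.
\newblock Affine properness criterion for {A}nosov representations and generalizations.
\newblock In preparation, as cited in \cite{Ghosh}.

\bibitem[Lab01]{Lab01}
F.~Labourie.
\newblock Fuchsian affine actions of surface groups.
\newblock {\em J. Differential Geom.}, 59(1):15--31, 2001.

\bibitem[Lab22]{Lab22}
F.~Labourie.
\newblock Entropy and affine actions for surface groups.
\newblock {\em J. Topol.}, 15(3):1017--1033, 2022.

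\bibitem[LW18]{LW}
F.~Labourie and R.~Wentworth.
\newblock Variations along the {F}uchsian locus.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 51(2):487--547, 2018.

\bibitem[Mar83]{Margulis}
G.~A. Margulis.
\newblock Free completely discontinuous groups of affine transformations.
\newblock {\em Dokl. Akad. Nauk SSSR}, 272(4):785--788, 1983.

\bibitem[Mes07]{Mess}
G.~Mess.
\newblock Lorentz spacetimes of constant curvature.
\newblock {\em Geom. Dedicata}, 126:3--45, 2007.

\bibitem[Mil77]{Milnor}
J.~Milnor.
\newblock On fundamental groups of complete affinely flat manifolds.
\newblock {\em Advances in Math.}, 25(2):178--187, 1977.

\bibitem[Mor07]{Morris}
I.~D. Morris.
\newblock A sufficient condition for the subordination principle in ergodic optimization.
\newblock {\em Bull. Lond. Math. Soc.}, 39(2):214--220, 2007.

\bibitem[MZ91]{MZ}
M.~Misiurewicz and K.~Ziemian.
\newblock Rotation sets and ergodic measures for torus homeomorphisms.
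\newblock {\em Fund. Math.}, 137(1):45--52, 1991.

\bibitem[PS17]{PotSam}
R.~Potrie and A.~Sambarino.
\newblock Eigenvalues and entropy of a {H}itchin representation.
\newblock {\em Invent. Math.}, 209(3):885--925, 2017.

\bibitem[Sam24]{Samba}
A.~Sambarino.
\newblock Asymptotic properties of infinitesimal characters and applications.
\newblock arXiv:2406.06250, 2024.

\bibitem[Smi22]{Smilga}
I.~Smilga.
\newblock Proper affine actions: a sufficient criterion.
\newblock {\em Math. Ann.}, 382(1-2):513--605, 2022.

\end{thebibliography}

\end{document}
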